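\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Gra}{\mathrm{Gra}}
\newcommand{\Ass}{\mathrm{Ass}}

\title[Planar non-formality in positive characteristic]{Planar non-formality of the little 2-discs and 3-discs operads in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the little discs operad $D_2$ is not formal as a planar operad over any field of characteristic $p>0$, and that its formality fails exactly from arity $p+2$ on. We also prove that $D_3$ is not formal as a planar operad in any odd characteristic.
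\end{abstract}

\maketitle

\section{Introduction}

In characteristic 0 the chains on the little discs operad $D_n$, $n\geq 2$, are weakly equivalent to their homology. This formality theorem is due to Tamarkin \cite{Tam}, Kontsevich \cite{Kont}, Lambrechts--Voli\'c \cite{LV} and Fresse--Willwacher \cite{FW}. It fails in characteristic $p$ because of the action of $\Sigma_p$ on $D_n(p)$ (Remark 6.9 in \cite{CH}). That obstruction disappears if $D_n$ is regarded as a planar, i.e.\ non-symmetric, operad, which is the structure behind Sinha's spectral sequence for long knots \cite{Sinha}.

Salvatore \cite{Sal} proved that $D_2$ is not formal as a planar operad over $\F_2$, and left open the cases of odd characteristic and of higher dimension. Boavida de Brito and Horel \cite{BH} proved formality in a range of degrees, and asked whether Salvatore's obstruction is special to the prime 2. Moriya \cite{Mor2} reproved Salvatore's theorem and showed that the \emph{map} $D_1\to D_2$ is not formal in the planar sense in characteristic 3. This does not decide the formality of $D_2$, since that map is not formal over $\Q$ either \cite{TW}. Marino and Salvatore \cite{MS} found by computer a non-trivial differential in Sinha's spectral sequence for $\R^3$ over $\F_2$, and deduced that $D_3$ is not multiplicatively formal over $\F_2$. To our knowledge, planar non-formality was not known for any $D_n$ in any odd characteristic. Our main result is the following.

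\begin{Thm}\label{main}
Let $\F$ be a field of characteristic $p>0$.
\begin{enumerate}
\item The operad $D_2$ is not formal as a planar operad over $\F$. More precisely, its truncation to arities $\leq r$ is formal if and only if $r\leq p+1$.
\item If $p$ is odd, then $D_3$ is not formal as a planar operad over $\F$.
\end{enumerate}
\end{Thm}

The one remaining case, $D_3$ with $p=2$, follows from the differential of \cite{MS} and Lemma \ref{compare} below. This settles the question in dimensions 2 and 3 for all coefficients.

\begin{Cor}\label{rings}
Let $n=2$ or $n=3$. Then $D_n$ is formal as a planar operad over a commutative ring $R$ if and only if $R$ is a $\Q$-algebra.
\end{Cor}

Both obstructions reflect the absence of an exponential in characteristic $p$. In dimension 2 the full twist of the plane gives an automorphism of an $A_\infty$-structure. From a similar automorphism in the homology operad we would obtain a polynomial $f(T)=1\pm T+\cdots$ with $f(s+t)=f(s)f(t)$ up to degree $p$. In dimension 3 we study the Gerstenhaber bracket on the Hochschild homology of the chain operad. Formality would provide a class that behaves like the logarithm of a group-like element, and the Frobenius identity rules this out. So the rational description of this bracket \cite{Mor1,ST} fails at every odd prime. Heuts and Land \cite{HL} use a related mechanism, the identity $P^0=\mathrm{id}$, for the cochains on spheres.

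Our methods do not decide planar formality for $n\geq4$, and they do not produce a differential in Sinha's spectral sequence for $\R^3$ at odd primes.

\section{Obstructions for planar operads}\label{obs}

Complexes are homologically graded over a field $\F$, and $C_*$ denotes normalized singular chains. As in \cite{Sal}, a DGPO is a differential graded planar operad, its unit is $\iota$, and $D_n(0)=\emptyset$. In this section all operads vanish in arity 0. A DGPO $P$ is \emph{formal} if a zig-zag of quasi-isomorphisms connects it to $H_*(P)$. The \emph{truncation} $P_{\leq r}$ is the quotient of $P$ by its components of arity $>r$. If $P$ is formal, so are its truncations.

The DGPOs form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections \cite{Muro}. Hence if $P$ is formal there are quasi-isomorphisms
\begin{equation}\label{span}
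P\longleftarrow M\longrightarrow H_*(P)
\end{equation}
that induce the same map in homology, the left one being surjective.

Let $\Sigma P$ be the operadic suspension. Thus $\Sigma P(k)$ is $P(k)$ with degrees lowered by $k-1$, and an action of $P$ on a complex $B$ is an action of $\Sigma P$ on the suspension of $B$. On $\fg(P)=\prod_{k\geq1}\Sigma P(k)$ we use the operations
$$\alpha\circ\beta=\sum_i\alpha\circ_i\beta,\qquad \alpha\bullet\phi=\sum_k\alpha_k(\phi,\dots,\phi),$$
where $\alpha_k$ is the component of arity $k$ and $\phi$ has degree 0. The graded commutator of $\circ$ is a Lie bracket, written $\{\alpha,\beta\}$.

\begin{Def}
An \emph{$A_\infty$-structure} in $P$ is an element $\mu=\sum_{k\geq2}\mu_k$ of degree $-1$ in $\fg(P)$ such that $d\mu+\mu\circ\mu=0$. An \emph{isotopy} from $\mu$ to $\mu'$ is an element $\phi=\iota+\sum_{k\geq2}\phi_k$ of degree 0 such that
$$d\phi=\phi\circ\mu-\mu'\bullet\phi .$$
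A \emph{loop} is a pair $(\mu,\phi)$ where $\phi$ is an isotopy from $\mu$ to itself.
\end{Def}

These are the usual equations for $A_\infty$-algebras and their morphisms. As elements of $P(k)$, $\mu_k$ has degree $k-2$ and $\phi_k$ has degree $k-1$. The equations express $d\mu_k$ and $d\phi_k$ through components constructed earlier, and the expressions are cycles as soon as the earlier equations hold. In a loop both $\mu_2$ and $\phi_2$ are cycles.

\begin{Lem}\label{transfer}
If a formal DGPO $P$ contains a loop $(\mu,\phi)$, then $H_*(P)$ contains a loop whose components of arity 2 are the classes of $\mu_2$ and $\phi_2$.
\end{Lem}
\begin{proof}
The left map in \eqref{span} is surjective with acyclic kernel, so the loop lifts to $M$, one arity at a time. Take the image of the lift in $H_*(P)$.
\end{proof}

We now bound from below the arity of any obstruction. The argument by weights is that of \cite{CH,BH,DH}; we only keep track of arities rather than degrees. We use the following consequence of Theorem E in \cite{BH}. For each $\zeta\in\F_p^\times$, the operad $C_*(D_n,\F_p)$ has an automorphism in the homotopy category that acts as $\zeta^w$ on the homology of degree $w(n-1)$.

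\begin{Prop}\label{range}
If $\F$ has characteristic $p$ and $r\leq(n-1)(p-1)+2$, then $C_*(D_n,\F)_{\leq r}$ is formal.
\end{Prop}
\begin{proof}
We may assume $\F=\F_p$. Let $H=H_*(D_n)$ and let $\zeta$ generate $\F_p^\times$. The filtered model $M$ of $C_*(D_n)$ (Section 2 of \cite{Sal}) is cofibrant and finite dimensional in each arity. So the automorphism above is realized by an endomorphism of $M$. For $w\in\Z/(p-1)$ let $M^w$ be its generalized eigenspace for $\zeta^w$. Then $M'=\bigoplus_wM^w$ is a $\Z/(p-1)$-graded suboperad quasi-isomorphic to $M$. The homology of $M^w$ lies in degrees congruent to $w(n-1)$ modulo $(n-1)(p-1)$.

Let $\Omega\to H$ be the cobar-bar resolution. Its generators are planar trees whose vertices are labelled by elements of $H$ of arity $\geq2$. Say that a tree has level $i$ and weight $w$ if it has $i+1$ vertices and its labels have total degree $w(n-1)$. Such a generator has degree $w(n-1)+i$ and arity at least $i+2$. The differential preserves the weight and lowers the level by 1.

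We define $\pi:\Omega_{\leq r}\to M'_{\leq r}$, sending weight $w$ to $M^w$, by induction on the level. A generator of level 0 goes to a cycle representing its label. If $z$ has level $i\geq1$ and weight $w$, then $\pi(dz)$ is a cycle of $M^w$ of degree $w(n-1)+i-1$. For $i=1$ it is a boundary, because $dz$ is a relation of $H$. For $i\geq2$ it is a boundary, because $0<i-1\leq r-3<(n-1)(p-1)$. So we can choose $\pi(z)$. The resulting map is a quasi-isomorphism, since the generators of level 0 represent all of $H_*(\Omega)=H$.
\end{proof}

\section{The graph model for the homology of the little discs}\label{graphs}

We recall some facts from \cite{Sinha,Sinha2}. The spaces $X_n(k)=(S^{n-1})^{\binom k2}$, $k\geq0$, form a planar operad. The $(i,j)$-coordinate of $x\circ_ay$ is the corresponding coordinate of $y$ if $i$ and $j$ both lie in the inserted block. Otherwise it is the coordinate of $x$ obtained by collapsing that block to $a$. The Kontsevich operad $K_n\subset X_n$ is the closure of the image of the configuration spaces of $\R^n$ under the map that records the directions between points. In positive arities it is weakly equivalent to $D_n$.

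Fix a base point of $S^{n-1}$, and let $m_k\in K_n(k)$ have all its coordinates equal to it. Then $m=m_2$ is an associative multiplication with unit $m_0$. It makes $K_n$ and $X_n$ cosimplicial spaces, with cofaces
$$d^0x=m\circ_2x,\qquad d^ix=x\circ_im\quad(1\leq i\leq k),\qquad d^{k+1}x=m\circ_1x$$
in arity $k$, and codegeneracies $x\mapsto x\circ_im_0$. On chains and on homology we put $\delta=\sum(-1)^id^i$, which is $\{m,-\}$ up to sign. An element is \emph{normalized} if all codegeneracies kill it.

The operad $\Gra_n=H_*(X_n)$ has in arity $k$ a basis of simple graphs on the vertices $1,\dots,k$. We write graphs as square-free monomials in graded commuting variables $e_{ij}$, $i<j$, of degree $n-1$. To form $\Gamma\circ_a\Gamma'$ one replaces the vertex $a$ by $\Gamma'$ and reconnects the edges at $a$ to the vertices of $\Gamma'$ in all possible ways. The normalized elements are spanned by the graphs without isolated vertices.

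The homology $\Pois_n=H_*(K_n)$ is the Poisson operad with bracket $b$ of degree $n-1$. It is a suboperad of $\Gra_n$, in which $m$ has no edges and $b=e_{12}$.

\begin{Lem}\label{three}
The map $\delta$ is injective on the elements of degree 1 of $\Gra_2(3)$.
\end{Lem}
\begin{proof}
Expanding the five cofaces gives $\delta e_{12}=e_{12}$, $\delta e_{13}=-e_{14}$ and $\delta e_{23}=e_{34}$.
\end{proof}

In the rest of this section $n=3$, so the $e_{ij}$ commute. We write $\alpha\cdot\beta=m(\alpha,\beta)$ for the juxtaposition of graphs. Cocycles and coboundaries refer to $\delta$.

\begin{Lem}\label{match}
A normalized element of $\Gra_3(k)$ with $w$ edges vanishes if $k>2w$. If $k=2w$, it is a multiple of $b^w=e_{12}e_{34}\cdots e_{2w-1,2w}$ modulo coboundaries.
\end{Lem}
\begin{proof}
The first claim is clear. For $k=2w$ the graphs are the perfect matchings. Suppose that $i$ and $i+1$ are not matched in $\Gamma$. Let $\Gamma'$ be obtained by exchanging them, and $\bar\Gamma$ by identifying them. Since $\delta\bar\Gamma$ is normalized, the terms with an isolated vertex cancel, and $\delta\bar\Gamma=\pm(\Gamma+\Gamma')$. Any two matchings are connected by such exchanges.
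\end{proof}

The next computation takes place in the bidegree of the Teiblum--Turchin class. Brackets of this kind were studied in \cite{Tur,Sal2,Sak}. Let $u=e_{13}e_{24}=[x_1,x_3][x_2,x_4]\in\Pois_3(4)$.

\begin{Lem}\label{brackets}
Suppose that $\mathrm{char}\,\F\neq2$. In $\Pois_3$ the element $\{b,b\}$ is not a coboundary, and neither is $\{b,u\}+c\,b\cdot\{b,b\}$ for any $c\in\F$.
\end{Lem}
\begin{proof}
We have $\{b,b\}=\pm2(e_{12}e_{13}-e_{13}e_{23})\neq0$, and no graph of arity 2 has two edges. This proves the first claim.

Let $g_{ij}\in H^2(K_3(k))$ be dual to $e_{ij}$. A product of these classes evaluates on an element of $\Pois_3(k)$ as the coefficient of the corresponding graph. They satisfy $g_{ij}^2=0$ and the Arnold relation
$$g_{ij}g_{jl}=g_{ij}g_{il}+g_{il}g_{jl}\qquad(i<j<l).$$
The dual of an inner coface $d^i$ identifies the vertices $i$ and $i+1$. The duals of the outer cofaces kill the graphs without isolated vertices. In arity 5 we find
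\begin{align*}
\delta^*(g_{13}g_{14}g_{25})&=g_{13}(-g_{12}g_{14}+g_{12}g_{24}+g_{14}g_{24})=2g_{13}g_{14}g_{24},\\
\delta^*(g_{13}g_{15}g_{24})&=g_{14}(-g_{12}g_{13}+g_{12}g_{23}-g_{13}g_{23}+g_{13}g_{24})=g_{13}g_{14}g_{24}.
\end{align*}
Therefore
$$\tau=g_{13}g_{14}g_{25}-2g_{13}g_{15}g_{24}$$
vanishes on coboundaries. Neither graph of $\tau$ has an edge between consecutive vertices, so $\tau$ vanishes on $b\cdot\{b,b\}$ and on each $u\circ_ib$. It vanishes on $b\circ_2u$, all of whose graphs contain $e_{35}$. Finally
$$b\circ_1u=e_{13}e_{24}(e_{15}+e_{25}+e_{35}+e_{45}),$$
and so $\tau(\{b,u\}+c\,b\cdot\{b,b\})=\pm2$.
\end{proof}

\begin{Lem}\label{central}
Suppose that $\mathrm{char}\,\F\neq2$. If $y\in\Pois_3$ is a cocycle, then $\{\{b,b\},y\}$ is a coboundary.
\end{Lem}
\begin{proof}
We use the description of the symmetric associative operad $\Ass$ due to Livernet and Loday (see \cite{MR}). It is generated by
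$$m'=\tfrac12(x_1x_2+x_2x_1),\qquad b'=\tfrac12(x_1x_2-x_2x_1).$$
Here $b'$ is a Lie bracket and a derivation of $m'$, and the associator of $m'$ is a double bracket. Let $I^w$ be the span of the monomials containing at least $w$ copies of $b'$. The ungraded Poisson operad surjects onto $\bigoplus I^w/I^{w+1}$. This is an isomorphism, since both sides have dimension $k!$ in arity $k$. As $b$ has even degree, we may identify this operad with $\Pois_3$.

Passing to the opposite product is an involution of $\Ass$, which acts by $(-1)^w$ on the monomials with $w$ copies of $b'$. The invariant part of the equation $\{m'+b',m'+b'\}=0$ is
$$\{m',m'\}=-\{b',b'\}.$$
We may assume that $y$ has $w$ edges. Lift it to a combination $y'$ of monomials with exactly $w$ copies of $b'$. Then $\{m',y'\}$ lies in $I^{w+1}$ and has eigenvalue $(-1)^w$, so it lies in $I^{w+2}$. By the Jacobi identity
$$2\{m',\{m',y'\}\}=-\{\{b',b'\},y'\}.$$
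Reducing modulo $I^{w+3}$ proves the claim.
\end{proof}

\section{Computing the obstruction in dimension two}

\begin{Prop}\label{loop}
The operad $C_*(D_2)$ contains a loop $(\mu,\phi)$ such that $\mu_2$ represents $m$ and $\phi_2$ represents $\pm b$.
\end{Prop}
\begin{proof}
We use the operad of universal covers, which goes back to Fiedorowicz \cite{Fie}. Let $L(k)\subset D_2(k)$ consist of the configurations whose centres lie on the horizontal axis in increasing order. These spaces are contractible and form a planar suboperad. Let $\tilde D(k)$ be the space of paths in $D_2(k)$ that start in $L(k)$, modulo homotopies that keep the start in $L(k)$ and fix the end. Pointwise composition of paths makes $\tilde D$ a planar operad. The endpoint map $\tilde D\to D_2$ is a map of operads and a universal covering in each arity. Since $D_2(k)$ is aspherical, $\tilde D(k)$ is contractible.

The rotations $R_\vartheta$ of the plane act on $D_2$ by operad automorphisms. Hence
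$$\sigma:\ \gamma\longmapsto\big(t\mapsto R_{2\pi t}\gamma(t)\big)$$
is an automorphism of $\tilde D$ covering the identity of $D_2$. In arity 2 it generates the group of deck transformations.

Choose a point $\mu_2\in\tilde D(2)$. We extend it to an $A_\infty$-structure $\mu$ in $C_*(\tilde D)$, and then construct an isotopy $\phi$ from $\mu$ to $\sigma\mu$, by induction on the arity. At each step we must bound a cycle which either has positive degree or is a difference of two points. This is possible because $\tilde D(k)$ is contractible. The image of $(\mu,\phi)$ in $C_*(D_2)$ is a loop. Since $d\phi_2=\mu_2-\sigma\mu_2$, the image of $\phi_2$ represents $\pm b$.
\end{proof}

\begin{Prop}\label{noloop}
If $\F$ has characteristic $p$, then $(\Gra_2)_{\leq p+2}$ contains no loop with $\mu_2=m$ and $\phi_2=\pm b$.
\end{Prop}
\begin{proof}
Suppose that such a loop exists, and put $\mu_k=\phi_k=0$ for $k>p+2$. The graphs in $\mu_k$ have $k-2$ edges and those in $\phi_k$ have $k-1$ edges. The equation $\mu\circ\mu=0$ in arity 4 says that $\delta\mu_3=0$. So $\mu_3=0$ by Lemma \ref{three}.

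We first construct an algebra over the planar operad $\Gra_2$. Let
$$R=\F[s,t]/\fm^{p+1},\quad \fm=(s,t),\qquad B=R[y,z]\ot\Lambda[\xi],$$
with $y,z$ of degree 0 and $\xi$ of degree $-1$. Consider the commuting derivations
$$\theta=sy\frac{\partial}{\partial y}+tz\frac{\partial}{\partial z},\qquad \eta=\frac{\partial}{\partial\xi}.$$
For $i<j$ let $e_{ij}$ act on the $k$-th tensor power of $B$ over $R$ by $\eta$ on the $i$-th factor and $\theta$ on the $j$-th factor. These operators anticommute and square to zero. A graph acts by its monomial, followed by the product of $B$. This respects the planar compositions, because $\theta$ and $\eta$ are derivations and insertion preserves the order of the vertices.

Thus $\Sigma\Gra_2$ acts on the suspension $V$ of $B$. It is concentrated in two degrees, $V_0=R[y,z]\xi$ and $V_1=R[y,z]$. A graph with $w$ edges takes values in $\fm^wV$. In arity $k$ the graphs of $\mu\circ\mu$ have $k-3$ edges, and those of $\phi\circ\mu-\mu\bullet\phi$ have $k-2$ edges. So the following equations hold on $V$ in \emph{all} arities:
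\begin{equation}\label{eqs}
\mu\circ\mu\equiv0\pmod{\fm^p},\qquad \phi\circ\mu=\mu\bullet\phi .
\end{equation}

Next we twist by $\xi\in V_0$. Put
$$\bar\mu_r(a_1,\dots,a_r)=\sum\mu_k(\xi,\dots,\xi,a_1,\xi,\dots,\xi,a_r,\xi,\dots,\xi),$$
summing over all ways to insert copies of $\xi$, and define $\bar\phi_r$ likewise. We have $\bar\mu_0=0$ because $V_{-1}=0$. We have $\bar\phi_0=\xi$ because $\theta\xi=0$. Also $\bar\phi_2(y,z)=0$ because $V_2=0$. Evaluate \eqref{eqs} on all words obtained from $(y,z)$ by inserting copies of $\xi$, and add the results. This gives
\begin{align}
\bar\mu_1\bar\mu_2(y,z)+\bar\mu_2(\bar\mu_1y,z)-\bar\mu_2(y,\bar\mu_1z)&\equiv0\pmod{\fm^p},\label{one}\\
\bar\phi_1\bar\mu_2(y,z)+\bar\phi_2(\bar\mu_1y,z)-\bar\phi_2(y,\bar\mu_1z)&=\bar\mu_2(\bar\phi_1y,\bar\phi_1z).\label{two}
\end{align}

The elements $a=y,\,z,\,yz$ satisfy $\theta a=\lambda a$, with $\lambda=s,\,t,\,s+t$ respectively. Evaluate a graph with $k$ vertices and $w$ edges on $(\xi,\dots,\xi,a,\xi,\dots,\xi)$. The result is zero unless every edge joins the position of $a$ to an earlier position, and in that case it is $\pm\lambda^wa\,\xi^{k-1-w}$. Hence there are polynomials $h,f\in\F[T]$, independent of $a$, such that
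$$\bar\mu_1a=h(\lambda)\,a\xi,\qquad\bar\phi_1a=f(\lambda)\,a .$$
The coefficient of $T^w$ comes from $\mu_{w+2}$ in $h$, and from $\phi_{w+1}$ in $f$. As $B$ is graded commutative, $\mu_2(\xi,a)+\mu_2(a,\xi)=0$. Since also $\mu_3=0$, the polynomial $h$ is divisible by $T^2$. On the other hand
$$f=1+f_1T+f_2T^2+\cdots,\qquad f_1=\pm1,$$
because $e_{12}$ sends $(\xi,a)$ to $\pm\lambda a$ and $(a,\xi)$ to $0$. Finally $\bar\mu_2(y,z)=U\,yz$, where $U\equiv\pm1$ modulo $\fm$.

Equation \eqref{one} now has the form
$$h(s+t)U+h(s)U'+h(t)U''\equiv0\pmod{\fm^p}$$
with $U',U''\in R$. Suppose that the lowest term of $h$ is $cT^j$, with $c\neq0$ and $2\leq j<p$. Then the coefficient of $s^{j-1}t$ on the left is $\pm jc\neq0$, which is impossible. So $T^p$ divides $h$.

The operation $\bar\phi_2$ is $R$-bilinear and takes values in $\fm V$. Therefore the two terms of \eqref{two} that involve it vanish. Dividing by the unit $U$ we obtain
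$$f(s+t)=f(s)f(t)\quad\text{in }R .$$
The coefficient of $s^{j-1}t$ gives $jf_j=f_{j-1}f_1$ for $2\leq j\leq p$. Thus $p!\,f_p=f_1^p=\pm1$, a contradiction.
\end{proof}

If $C_*(D_2)_{\leq p+2}$ were formal, Proposition \ref{loop} and Lemma \ref{transfer} would give a loop in $(\Pois_2)_{\leq p+2}\subset(\Gra_2)_{\leq p+2}$ of the kind excluded by Proposition \ref{noloop}. Together with Proposition \ref{range}, this proves part (1) of Theorem \ref{main}.

\section{The Hochschild homology of the little 3-discs}

Let $P$ be a DGPO with an associative multiplication $m\in P(2)$ and a unit $m_0\in P(0)$. Let $N^k\subset P(k)$ be the normalized part. The Hochschild complex is $N(P)=\prod_{k\geq0}N^k$, where the degrees of $N^k$ are lowered by $k$, with differential $d\pm\delta$. Its homology $HH(P)$ is a Gerstenhaber algebra \cite{GV}. The product is induced by $m$, and the bracket $\{\,,\}$ has degree 1. We write $F^k$ for the classes represented in arities $\geq k$, so that
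$$F^k\cdot F^l\subset F^{k+l},\qquad\{F^k,F^l\}\subset F^{k+l-1}.$$
The spectral sequence of this filtration has second page $HH(H_*P)$. For $P=C_*(K_3)$ it is Sinha's spectral sequence. We put $\cH=HH(C_*(K_3))$.

\begin{Lem}\label{compare}
Suppose that $D_3$ is formal as a planar operad over $\F$. Then Sinha's spectral sequence collapses at the second page, and there is an isomorphism $\cH\cong HH(\Pois_3)$ that respects the brackets and the filtrations.
\end{Lem}
\begin{proof}
An $A_\infty$-structure $\mu$ in a DGPO $Q$ makes $\fg(Q)$ a filtered differential Lie algebra $\fg(Q,\mu)$, with differential $d+\{\mu,-\}$. Let $P$ be $C_*(K_3)$ or $\Pois_3$, and let $P_+$ be its part of positive arity. Then $N(P)$ is the sum of the central line $\F m_0$ and of the normalized part of $\fg(P_+,m)$, up to a shift. Normalization changes neither the filtered homology nor the spectral sequence from the second page on. So it suffices to compare the Lie algebras $\fg(P_+,m)$.

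Choose \eqref{span} for $C_*(K_3)_+$, and lift the $A_\infty$-structure $m$ to an $A_\infty$-structure $\mu$ in $M$. Let $\mu'$ be its image in $\Pois_3$, so that $\mu'_2=m$. The maps
$$\fg(C_*(K_3)_+,m)\longleftarrow\fg(M,\mu)\longrightarrow\fg((\Pois_3)_+,\mu')$$
are quasi-isomorphisms on each step of the complete filtration by arity.

It remains to replace $\mu'$ by $m$. The elements $\iota+\phi_2+\phi_3+\cdots$ of degree 0 form a group under $\bullet$. This group acts on $\fg((\Pois_3)_+)$ by filtered Lie automorphisms, given by the usual conjugation of coderivations of a tensor coalgebra. Let $\mu'_k$ be the first non-zero component with $k\geq3$. It is a cocycle with $(k-2)/2$ edges. The normalized complex vanishes in this bidegree by Lemma \ref{match}, so $\mu'_k=\delta\phi_{k-1}$ for some $\phi_{k-1}$. Conjugation by $\iota\pm\phi_{k-1}$ removes $\mu'_k$ and does not change the lower arities. The infinite composite of these conjugations converges and carries $\mu'$ to $m$.
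\end{proof}

From now on $\F$ has odd characteristic $p$. On the first page of the spectral sequence, a class of arity $k$ with $w$ edges has degree $2w-k$, and $w\leq k-1$ if $k>0$. By Lemma \ref{match} there is nothing in negative degrees. Degree 1 occurs only in arities $3,5,\dots$, and degree 2 only in arities $4,6,\dots$. We draw the following conclusions.
\begin{itemize}
\item We have $\cH_j=0$ for $j<0$, and $\cH_1\subset F^3$.
\item Each normalized element of $\Pois_3$ of total degree 0 is the leading term of a class in $\cH_0$. We fix a class $\beta\in F^2\cH_0$ with leading term $b$. Then $\cH_0/F^3$ has basis $1,\beta$.
\item No differential $d^r$ with $r\geq2$ hits degree 1 in arity 3 or 5. So $F^3\cH_1/F^4\cH_1$ and $F^5\cH_1/F^6\cH_1$ embed in the second page.
\end{itemize}

Define functionals $\epsilon$ and $g$ on $\cH_0$ by
$$\alpha\equiv\epsilon(\alpha)1+g(\alpha)\beta\pmod{F^3}.$$
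By Lemma \ref{brackets} we can choose a functional $\ell$ on $\cH_1$ that vanishes on $F^4$ and satisfies $\ell\{\beta,\beta\}=1$. Extend all three by zero to the other degrees. The functional $\epsilon$ is multiplicative, and $\epsilon$ and $g$ vanish on brackets for degree reasons. The filtration shows that
\begin{equation}\label{fun}
\begin{gathered}
g(\alpha\alpha')=g(\alpha)\epsilon(\alpha')+\epsilon(\alpha)g(\alpha'),\qquad
\ell(\alpha\alpha')=\ell(\alpha)\epsilon(\alpha')+\epsilon(\alpha)\ell(\alpha'),\\
\ell\{\alpha,\alpha'\}=g(\alpha)g(\alpha').
\end{gathered}
\end{equation}

We shall use the coproduct of $\cH$, whose analogue on the second page is studied in \cite{Tur}. A formality zig-zag need not preserve it. It serves only to compute in $\cH$.

Let $P=C_*(K_3)$. The Alexander--Whitney diagonal commutes with the shuffle product (Section 17 in \cite{EM}). So it is a map of operads $P\to P\ot P$ preserving $m$ and $m_0$. By the cosimplicial Eilenberg--Zilber theorem, $N(P\ot P)$ is homotopy equivalent to $\prod_{k,l}N^k\ot N^l$. The homotopies change the arity by one, so they are defined on the infinite products. Each quotient $\prod_{k<r}N^k$ has finite dimensional homology. Hence $\cH$ is the inverse limit of the spaces $\cH/F^r$, and $HH(P\ot P)$ is the completed tensor product $\cH\hat\ot\cH$. We obtain a continuous map
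$$\psi:\cH\to\cH\hat\ot\cH$$
with counit $\epsilon$. This construction is natural for cosimplicial spaces with finite dimensional homology in each cosimplicial degree.

\begin{Lem}\label{kun}
The map $\psi$ is a map of Gerstenhaber algebras, where the bracket on the target is
$$\{a\ot c,a'\ot c'\}=\pm\{a,a'\}\ot cc'\pm aa'\ot\{c,c'\}$$
with the Koszul signs.
\end{Lem}
\begin{proof}
The map $HH(P)\to HH(P\ot P)$ is a map of Gerstenhaber algebras, so we only need to identify the structure of the target. Consider the operad maps $i,j:P\to P\ot P$ given in arity $k$ by $i(a)=a\ot m_k$ and $j(a)=m_k\ot a$. The cosimplicial Alexander--Whitney map sends $a\ot c$ to the product $i(a)\cdot j(c)$. By the Leibniz rule and continuity, it is enough to show that $\{i(a),j(c)\}=0$ in homology.

The inverse equivalence is the shuffle map
$$\nabla(x\ot y)=\sum_{S\sqcup T}\pm\,x|_S\ot y|_T .$$
Here $S\sqcup T$ runs over the partitions of the set of inputs, and $x|_S$ is obtained by inserting $m_0$ in all inputs outside $S$. Let $a$ and $c$ be normalized, of arities $k$ and $l$. Then
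$$i(a)\circ_rj(c)=\pm(a\circ_rm_l)\ot(m_k\circ_rc).$$
If $T$ misses an input of $c$, the restriction of the second factor is zero. Otherwise the restriction of the first factor is a restriction of $a\circ_rm_0=0$. So $\nabla$ kills $i(a)\circ j(c)$. By symmetry it also kills $j(c)\circ i(a)$.
\end{proof}

\section{Computing the obstruction in dimension three}

We define continuous operators on $\cH$, of degrees $0$ and $-1$, by
$$\partial=(g\ot\mathrm{id})\psi,\qquad\partial'=(\ell\ot\mathrm{id})\psi .$$
Note that $\epsilon\partial=g$ and that $\partial'$ vanishes on $\cH_0$. By \eqref{fun} and Lemma \ref{kun}, the operator $\partial$ is a derivation of both the product and the bracket, and
\begin{equation}\label{key}
\partial'\{\alpha,\alpha'\}=\pm\,\partial\alpha\cdot\partial\alpha'\pm\{\partial'\alpha,\alpha'\}\pm\{\alpha,\partial'\alpha'\}.
\end{equation}
The signs depend only on the degrees of $\alpha$ and $\alpha'$.

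The next lemma is the point where the chain operad differs from its homology.

\begin{Lem}\label{frob}
On $\cH_0$ we have $\epsilon\partial^p=\epsilon\partial$.
\end{Lem}
\begin{proof}
The inclusion $K_3\subset X_3$ is an equality in arities $\leq2$. The definitions of $\epsilon$, $g$, $\psi$ and $\partial$ apply equally to $\cH'=HH(C_*(X_3))$, they are compatible with the map $\cH\to\cH'$, and $\partial$ is a derivation of $\cH'$. So it suffices to prove that $\partial^p=\partial$ on $\cH'_0$.

Write $\Delta^k=\{0\leq t_1\leq\dots\leq t_k\leq1\}$, and let $q:\Delta^2\to S^2$ collapse the boundary to the base point. The formula $t\mapsto(q(t_i,t_j))_{i<j}$ defines a cosimplicial map $\Delta^\bullet\to X_3$. The normalized total complex of $C_*(\Delta^\bullet)$ has one dimensional homology. It is generated by the cycle $\omega$ whose $k$-th component is the identity simplex of $\Delta^k$, with a suitable sign. Since $\epsilon(\omega)=1$, we have $\psi(\omega)=\omega\ot\omega$.

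Let $x\in\cH'_0$ be the image of $\omega$. Then $\psi(x)=x\ot x$. The component of $x$ of arity 2 is $\pm q$, so $g(x)=\pm1$. Hence $\partial x=\pm x$ and $\partial^px=\partial x$. In characteristic $p$ the operator $\partial^p$ is a derivation, so $\partial^p=\partial$ on all polynomials in $x$. The leading term of $(x-1)^w$ is $\pm b^w$. By Lemma \ref{match} these polynomials are therefore dense in $\cH'_0$, and the claim follows by continuity.
\end{proof}

Let $Z\subset\cH_1$ be the subspace of those $z$ such that $\{z,v\}=0$ for all $v\in\cH_0$. It is stable under $\partial$, because $\partial$ is a derivation of the bracket.

\begin{Lem}\label{test}
If $z\in Z$, then $g(\partial'z)=0$.
\end{Lem}
\begin{proof}
Let $v_0\in F^4\cH_0$ have leading term $u$. Since $g(\partial(\beta^2))=2$, we can choose $c\in\F$ so that $v=v_0+c\beta^2$ satisfies $g(\partial v)=0$. We also have $\epsilon(\partial v)=g(v)=0$. Thus $v\in F^4$ and $\partial v\in F^3$.

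The class $\{\beta,v\}\in F^5\cH_1$ has leading term $\{b,u\}\pm2c\,b\cdot\{b,b\}$. By Lemma \ref{brackets} it does not lie in $F^6$.

Now apply \eqref{key} to $\{z,v\}=0$. As $\partial z\in\cH_1\subset F^3$, we get
$$\{\partial'z,v\}=\pm\,\partial z\cdot\partial v\in F^6 .$$
On the other hand $\{1,v\}=0$ and $\{F^3,F^4\}\subset F^6$, so
$$\{\partial'z,v\}\equiv g(\partial'z)\,\{\beta,v\}\pmod{F^6}.$$
Hence $g(\partial'z)=0$.
\end{proof}

\begin{Thm}\label{last}
Let $\F$ have odd characteristic $p$. If $f\in\cH_0$ and $\{f,f\}\in Z$, then $g(f)=0$. Consequently no isomorphism $\cH\cong HH(\Pois_3)$ respects both the brackets and the filtrations.
\end{Thm}
\begin{proof}
For all $a\geq0$ we have $\partial^a\{f,f\}\in Z$. By the Leibniz rule and \eqref{key},
$$\partial'\partial^a\{f,f\}=\pm\sum_{i=0}^a\binom ai\partial^{i+1}f\cdot\partial^{a-i+1}f=\pm\,\partial^a\big((\partial f)^2\big).$$
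Apply $g=\epsilon\partial$ and Lemma \ref{test}, and put $c_j=\epsilon(\partial^jf)$. We obtain
$$\sum_{i=0}^j\binom jic_{i+1}\,c_{j-i+1}=0\qquad\text{for all }j\geq1 .$$
Suppose that $c_1=g(f)\neq0$. If $c_2,\dots,c_j$ vanish, the $j$-th equation reads $2c_1c_{j+1}=0$. By induction $c_j=0$ for all $j\geq2$. But $c_p=c_1$ by Lemma \ref{frob}, a contradiction.

An isomorphism as in the statement would carry $b$ to a class $f\in F^2\cH_0$ outside $F^3$, so that $g(f)\neq0$. By Lemma \ref{central} we would have $\{f,f\}\in Z$, which is impossible.
\end{proof}

Theorem \ref{last} and Lemma \ref{compare} prove part (2) of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{rings}]
Formality over $\Q$ \cite{Tam,FW} extends to all $\Q$-algebras. If $R$ is not a $\Q$-algebra, it has a residue field $\F$ of positive characteristic. Suppose that $D_n$ is formal over $R$. The homology of $D_n$ is free, so its cobar-bar resolution over $R$ is cofibrant, and it maps to $C_*(D_n,R)$ by a quasi-isomorphism. In each arity these are bounded below complexes of free modules. The map therefore remains a quasi-isomorphism over $\F$, and $D_n$ is formal over $\F$.

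This contradicts Theorem \ref{main}, unless $n=3$ and $\F$ has characteristic 2. In that case we use the computer assisted theorem of Marino and Salvatore \cite{MS}: in Sinha's homology spectral sequence for $K_3$ over $\F_2$, the differential $d^3:E^3_{6,8}\to E^3_{9,10}$ is not zero. It stays non-zero over $\F$, which contradicts Lemma \ref{compare}.
\end{proof}

The case $n\geq4$ remains open. By Proposition \ref{range}, any obstruction has arity at least $(n-1)(p-1)+3$. The analogue of the functional $g$ then has positive degree $n-3$, and the identity $P^0g=g$ is no longer a statement about a $p$-th power, as it is in Lemma \ref{frob}. We do not know whether the planar operad detects it.

\end{document}
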